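\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Armstrong's Problem for $(a, b, c)$-Core Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Armstrong conjectured, and Johnson proved, a formula for the average size of an $(a, b)$-core partition. In this paper we give exact formulas for the number and the average size of $(a, b, c)$-cores whenever $\gcd(a, b, c) = 1$. For almost all triples, we show that the average size is asymptotic to $n^2 \log n / 8\pi^2$, where $n = a + b + c$. We also find the next term, which involves the Dedekind eta function, and the limiting distribution of the size.
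\end{abstract}

\section{Introduction}

Let $\lambda = (\lambda_1, \lambda_2, \ldots)$ be a partition, padded with zeros, and let $|\lambda| = \sum_i \lambda_i$ be its {\itshape size}. The {\itshape hook} of a cell in the Young diagram of $\lambda$ consists of that cell, the later cells in its row, and the later cells in its column. We call $\lambda$ an {\itshape $h$-core} if no hook has exactly $h$ cells, and an {\itshape $(a, b, c)$-core} if it is an $h$-core for each $h \in \{a, b, c\}$; {\itshape $(a, b)$-cores} are defined likewise. For example, the $(3, 4, 5)$-cores are $\emptyset$, $(1)$, $(2)$, and $(1, 1)$.

Cores are conveniently described by the set $M(\lambda) = \Z \setminus \{\lambda_i - i : i \ge 1\}$. Any set of integers that is bounded below and contains all large integers is a translate of exactly one $M(\lambda)$, and $\lambda$ is an $h$-core if and only if $M(\lambda) + h \subseteq M(\lambda)$ (see \cite[Section 2.7]{JK}). In that case, let $M$ be any translate of $M(\lambda)$ and let $w(r)$ be the least element of $M$ in the class $r \in \Z/h\Z$. Writing $\widehat{w}(\zeta) = \sum_r w(r) \zeta^r$, we have
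\begin{equation}
\label{size}
|\lambda| + \frac{h^2 - 1}{24} = \frac{1}{2h^2} \sum_{\zeta^h = 1, \ \zeta \ne 1} |\widehat{w}(\zeta)|^2.
\end{equation}
Indeed, we may take $M = M(\lambda)$. Then $w(r) = r + h n_r$ for $0 \le r < h$, where $\sum_r n_r = 0$ and $|\lambda| = \sum_r (h n_r^2 / 2 + r n_r)$ by \cite{GKS}. Thus $2h|\lambda| = \sum_r (w(r)^2 - r^2)$, and (\ref{size}) follows from Parseval's identity.

For coprime $a$ and $b$, Anderson \cite{And} showed that the number of $(a, b)$-cores is $\binom{a + b}{a} / (a + b)$, and Armstrong \cite{AHJ} conjectured that their average size is
\begin{equation}
\label{armstrong}
\frac{(a - 1)(b - 1)(a + b + 1)}{24}.
\end{equation}
This was proved by Stanley and Zanello \cite{SZ} for $b = a + 1$, by Aggarwal \cite{Agg} for $b \equiv 1 \pmod{a}$, and by Johnson \cite{Joh} in general; Wang \cite{Wan} gave a second proof. Thiel and Williams \cite{TW} and Ekhad and Zeilberger \cite{EZ} found higher moments, and Even-Zohar \cite{Eve} proved that the normalized size converges to Watson's $U^2$ distribution.

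Much less is known for three moduli. Yang, Zhong, and Zhou \cite{YZZ} found the number and the average size of $(s, s + 1, s + 2)$-cores, and Wang \cite{Wan} counted $(s, s + d, s + 2d)$-cores. When two of the moduli are coprime, Baek, Nam, and Yu \cite{BNY} described the cores as lattice points in a polytope, and they counted these points in some families, including $a \mid b + c$. We know of no earlier determination, exact or asymptotic, of the average size for general triples.

In this paper $a$, $b$, and $c$ are positive integers with $\gcd(a, b, c) = 1$, which is exactly the condition for there to be finitely many $(a, b, c)$-cores. We put $n = a + b + c$, and $\E$ and $\Var$ refer to a uniformly random $(a, b, c)$-core $\lambda$. We begin with a family in which existing methods suffice.

\begin{prop}
\label{special}
Suppose that $a \ge 2$ and $b + c = ka$ for an integer $k$. Let $f = \sum_{j = 0}^k x^j$ and $g = \sum_{j = 0}^k j^2 x^j$. Then
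\begin{equation*}
\E|\lambda| = \frac{a + 1}{24} \left( \frac{a^2 \, [x^b] \, g f^{a - 1}}{[x^b] \, f^a} - b^2 - a + 1 \right).
\end{equation*}
If $k \ge b$, then every $(a, b)$-core is a $c$-core, and this expression equals (\ref{armstrong}).
\end{prop}

Our first theorem applies to every triple. For each $n$-th root of unity $\omega$, let $P_\omega = 1 - x \omega^{-b} - y \omega^a$. Define the polynomials
\begin{equation*}
D = \prod_{\omega} P_\omega; \qquad G = \sum_{\omega \ne \xi} \frac{D}{|\omega^a - \xi^a|^2 + |\omega^b - \xi^b|^2} \left( \frac{a + b}{n} - \frac{x^2 (\omega \xi)^{-b} + y^2 (\omega \xi)^a}{P_\omega P_\xi} \right),
\end{equation*}
where the sum is over ordered pairs of distinct $n$-th roots of unity.

\begin{thm}
\label{exact}
The number of $(a, b, c)$-cores is $\big| [x^a y^b] D \big| / n$, and their average size is
\begin{equation*}
\E|\lambda| = \frac{[x^a y^b] G}{2 \, [x^a y^b] D} - \frac{n^2 - 1}{24}.
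\end{equation*}
\end{thm}

To see how large this average usually is, fix $\delta > 0$. Call $(a, b, c)$ {\itshape $\delta$-generic} if $\min(a, b, c) \ge \delta n$ and every nonzero integer solution of $ia + jb + kc = 0$ has $\max(|i|, |j|, |k|) \ge \delta \sqrt{n}$. We will see that only a proportion $O(\delta)$ of triples fail to be $\delta$-generic.

Let $(\theta_1, \theta_2, \theta_3) = (\pi a / n, \pi b / n, \pi c / n)$ and $s_i = \sin \theta_i$, and define
\begin{equation*}
\cL = \Z (a, b) + n \Z^2; \qquad Q(q_1, q_2) = q_1^2 \cot \theta_1 + q_2^2 \cot \theta_2 + (q_1 + q_2)^2 \cot \theta_3.
\end{equation*}
The lattice $\cL$ has index $n$ in $\Z^2$. Since the $\theta_i$ are the angles of a triangle, $Q$ is positive definite with determinant $1$. Hence $\cL$ has a basis $\mathbf{e}_1, \mathbf{e}_2$ such that
\begin{equation}
\label{tau}
\frac{Q(v_1 \mathbf{e}_1 + v_2 \mathbf{e}_2)}{n} = \frac{|v_1 + v_2 \tau|^2}{\im \tau}
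\end{equation}
for some $\tau$ in the upper half plane with $|\tau| \ge 1$ and $|\operatorname{Re} \tau| \le 1/2$. Let $\eta(\tau) = e^{\pi i \tau / 12} \prod_{j \ge 1} (1 - e^{2 \pi i j \tau})$, and let $\gamma$ be Euler's constant. The following is our analog of (\ref{armstrong}).

\begin{thm}
\label{mean}
For $\delta$-generic triples,
\begin{equation*}
\E|\lambda| = \frac{n^2}{8 \pi^2} \left( \log \frac{n s_1 s_2 s_3}{\pi^2 |\eta(\tau)|^4 \im \tau} + 2 \gamma + 2 \right) - \frac{n^2}{24} + O_\delta \big( n^{3/2} \log n \big).
\end{equation*}
\end{thm}

\noindent For example, the $23$ partitions that are $(5, 6, 8)$-cores have average size $116 / 23 \approx 5.04$, while the main terms above give about $4.78$. We also determine the fluctuations.

\begin{thm}
\label{law}
Consider a sequence of $\delta$-generic triples with $n \to \infty$ and $\tau \to \tau_0$. Then
\begin{equation*}
\frac{|\lambda| - \E|\lambda|}{n^2} \longrightarrow \frac{1}{4 \pi^3} \sum_{v \in (\Z^2 \setminus \{0\}) / \pm} \frac{\im \tau_0}{|v_1 + v_2 \tau_0|^2} (X_v - 1)
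\end{equation*}
in distribution, where the $X_v$ are independent exponential variables of mean $1$. Moreover,
\begin{equation*}
\frac{\Var |\lambda|}{n^4} \longrightarrow \frac{1}{32 \pi^6} \sum_{v \in \Z^2 \setminus \{0\}} \frac{(\im \tau_0)^2}{|v_1 + v_2 \tau_0|^4}.
\end{equation*}
\end{thm}

\noindent In particular the size concentrates around its mean, which does not happen for two moduli.

\begin{cor}
\label{almostall}
Fix $\varepsilon > 0$. For all but $o(N^3)$ of the triples $(a, b, c) \in [1, N]^3$ with $\gcd(a, b, c) = 1$, the ratio $8 \pi^2 |\lambda| / (n^2 \log n)$ has mean in $[1 - \varepsilon, 1 + \varepsilon]$ and lies in this interval with probability at least $1 - \varepsilon$.
\end{cor}

Our approach is to regard an $(a, b, c)$-core as an $(a + b + c)$-core. The function $w$ then becomes the height function, in the sense of Thurston \cite{Thu}, of a lozenge tiling of a torus. Closely related correspondences appear in work on cuts of McKay quivers \cite{DG, Tom}. The polynomial $D$ is a determinant of Kasteleyn's type \cite{Kas}, and coefficients of such circulants were studied by Loehr, Warrington, and Wilf \cite{LWW}. The eta function and the Gaussian free field are known to govern dimers on large tori, by work of Boutillier and de Tili\`ere \cite{BT}, Dub\'edat \cite{Dub}, and Kenyon, Sun, and Wilson \cite{KSW}. Those results guided ours, but we do not use them. We must fix the number of lozenges of each type and control the squared $L^2$ norm of the height, which is infinite for the limiting field.

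We prove Proposition \ref{special} in Section 2, and the three theorems in Sections 3, 4, and 5.

\section{The Case When $a$ Divides $b + c$}

This case illustrates the use of (\ref{size}) with little computation. The coordinates below are those of \cite{Joh, Wan, BNY}.

\begin{proof}[Proof of Proposition \ref{special}]
The hypotheses imply that $\gcd(a, b) = 1$. Take $h = a$, and for $j \in \Z/a\Z$ let
\begin{equation*}
z_j = \frac{w(jb) + b - w(jb + b)}{a}.
\end{equation*}
The $z_j$ are integers with sum $b$, and each such sequence determines $M$ up to translation by $a\Z$. So each $a$-core corresponds to exactly $a$ sequences. We have $M + b \subseteq M$ if and only if all $z_j \ge 0$. Since $c \equiv -b \pmod{a}$, we have $M + c \subseteq M$ if and only if all $z_j \le k$. We may therefore choose $(z_j)$ uniformly among the sequences in $\{0, \ldots, k\}^a$ with sum $b$.

The $z_j$ are exchangeable and have constant sum, so any two have covariance $-\Var(z_0) / (a - 1)$. For each $a$-th root of unity $\zeta \ne 1$, we have $(1 - \zeta^{-b}) \widehat{w}(\zeta) = a \sum_j z_j \zeta^{jb}$ and $\E |\sum_j z_j \zeta^{jb}|^2 = a^2 \Var(z_0) / (a - 1)$. Since $\sum_{\zeta \ne 1} |1 - \zeta|^{-2} = (a^2 - 1) / 12$, equation (\ref{size}) gives
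\begin{equation*}
\E|\lambda| = \frac{a + 1}{24} \big( a^2 \Var(z_0) - a + 1 \big).
\end{equation*}
The formula follows from $\E z_0 = b / a$ and $\E z_0^2 = [x^b] g f^{a - 1} / [x^b] f^a$. If $k \ge b$, then the conditions $z_j \le k$ are vacuous and $\E z_0^2 = b (a + 2b - 1) / (a^2 + a)$, which yields (\ref{armstrong}).
\end{proof}

\section{Proof of Theorem 1.2}

For general triples the $z_j$ are not exchangeable, and we take $h = n$ instead. Consider the directed graph on $\Z/n\Z$ with arcs $r \to r - b$ (of type $1$) and $r \to r + a$ (of type $2$). Let $\cF$ be the set of families of vertex-disjoint directed cycles in this graph, including the empty family. For $F \in \cF$, let $A_i$ be the set of tails of its arcs of type $i$, and let $m(F) = (|A_1|, |A_2|)$. Put $m_0 = (a, b)$ and $\cF_0 = \{F \in \cF : m(F) = m_0\}$.

Let $\zeta \ne 1$ be an $n$-th root of unity, and write $\widehat{A}_i(\zeta) = \sum_{r \in A_i} \zeta^r$. Indegrees and outdegrees in $F$ agree, so $(1 - \zeta^{-b}) \widehat{A}_1(\zeta) + (1 - \zeta^a) \widehat{A}_2(\zeta) = 0$. Since $\gcd(a, b, n) = 1$, the numbers $\zeta^a$ and $\zeta^b$ are not both $1$. Thus there is a unique number $H(\zeta)$, depending on $F$, such that
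\begin{equation}
\label{hdefinition}
\widehat{A}_1(\zeta) = (1 - \zeta^{-a}) H(\zeta); \qquad \widehat{A}_2(\zeta) = \zeta^{-a} (1 - \zeta^{-b}) H(\zeta).
\end{equation}
Note that $H(\zeta^{-1}) = \overline{H(\zeta)}$.

\begin{prop}
\label{bijection}
There is an $n$-to-one map from $\cF_0$ onto the set of $(a, b, c)$-cores, under which
\begin{equation}
\label{sizeh}
|\lambda| + \frac{n^2 - 1}{24} = \frac{1}{2} \sum_{\zeta^n = 1, \ \zeta \ne 1} |H(\zeta)|^2.
\end{equation}
\end{prop}

\begin{proof}
Consider the nonempty sets $M \subset \Z$ that are bounded below and closed under adding $a$, $b$, and $c$, up to translation by $n\Z$. Each $(a, b, c)$-core gives exactly $n$ such classes. We will put the classes in bijection with $\cF_0$.

Given $M$, define $w$ with $h = n$. For $t \in \{a, b, c\}$, the number $g_t(r) = (w(r) + t - w(r + t)) / n$ is a nonnegative integer. We have $\sum_r g_t(r) = t$ and
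\begin{equation}
\label{triangle}
g_a(r) + g_b(r + a) = g_a(r + b) + g_b(r) \le 1,
\end{equation}
since both sums equal $1 - g_c(r + a + b)$. Let $A_1 = \{r : g_a(r) = 1\}$ and $A_2 = \{r : g_b(r + a) = 1\}$. The two sums in (\ref{triangle}) are the outdegree and indegree of $r$ in the corresponding set of arcs, so these arcs form a family in $\cF_0$.

Conversely, a family in $\cF_0$ determines functions $g_a, g_b : \Z/n\Z \to \{0, 1\}$ that satisfy (\ref{triangle}) and have sums $a$ and $b$. By (\ref{triangle}), there is a unique $\widetilde{w} : \Z^2 \to \Z$ that vanishes at the origin and whose increments at $(i, j)$ in the two coordinate directions are $a - n g_a(ia + jb)$ and $b - n g_b(ia + jb)$. Suppose that $n \mid i'a + j'b$. Then $\widetilde{w}(i + i', j + j') - \widetilde{w}(i, j)$ is constant. As a function of $ia + jb \in \Z/n\Z$, it is a signed sum of translates of $a - n g_a$ and $b - n g_b$. These have mean zero, so the constant is zero.

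Hence $\widetilde{w}(i, j) = w(ia + jb)$ for a function $w$ on $\Z/n\Z$ with $w(r) \equiv r$. The set $M = \bigcup_r (w(r) + n \Z_{\ge 0})$ is closed under adding $a$ and $b$ because $g_a, g_b \ge 0$, and under adding $c$ by the inequality in (\ref{triangle}). The two constructions are mutually inverse. Finally, taking Fourier transforms of $g_a$ and $g_b$ shows that $H(\zeta) = \widehat{w}(\zeta) / n$, so (\ref{sizeh}) follows from (\ref{size}).
\end{proof}

For $m \in \cL$, let $\varsigma(m) = 1$ if $m \in 2\cL$ and $\varsigma(m) = -1$ otherwise. The next fact is standard in the study of dimers on a torus.

\begin{lem}
\label{sign}
If $F \in \cF$ has $j$ cycles, then $m(F) \in \cL$ and $(-1)^j = \varsigma(m(F))$.
\end{lem}

\begin{proof}
The map $(m_1, m_2) \mapsto a m_2 - b m_1$ from $\Z^2$ to $\Z/n\Z$ is onto and has kernel $\cL$. It identifies our graph with the directed square grid on the torus $\R^2 / \cL$. The homology class of a directed cycle counts its arcs of each type, so it is nonzero and has nonnegative entries. Disjoint, homologically nontrivial, simple closed curves on a torus have primitive classes that agree up to sign. Thus $m(F)$ is $j$ times a primitive vector of $\cL$.
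\end{proof}

For complex $x$ and $y$ with $D \ne 0$, and for any function $f$ on $\cF$, define
\begin{equation*}
\E_{x, y} f = \frac{1}{D} \sum_{F \in \cF} \varsigma(m(F)) x^{|A_1|} y^{|A_2|} f(F); \qquad p_1(\omega) = -\frac{x \omega^{-b}}{P_\omega}; \qquad p_2(\omega) = -\frac{y \omega^a}{P_\omega}.
\end{equation*}
The {\itshape joint cumulant} of $f_1, \ldots, f_\ell$ is the coefficient of $z_1 \cdots z_\ell$ in $\log \E_{x, y} \exp(\sum_j z_j f_j)$. The usual relations between moments and cumulants are formal, so they remain valid for complex weights. The following expansion is of the kind used for determinantal processes in \cite{Sos}.

\begin{prop}
\label{cumulants}
We have $\E_{x, y} 1 = 1$. The joint cumulant of $\widehat{A}_{i_1}(\zeta_1), \ldots, \widehat{A}_{i_\ell}(\zeta_\ell)$ vanishes unless $\zeta_1 \cdots \zeta_\ell = 1$, in which case it equals
\begin{equation}
\label{loops}
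\sum_{h = 1}^{\ell} \frac{(-1)^{h - 1}}{h} \sum_{(B_1, \ldots, B_h)} \ \sum_{\omega^n = 1} \ \prod_{t = 1}^h p_{i(B_t)} \big( \omega \zeta_{B_1} \cdots \zeta_{B_{t - 1}} \big).
\end{equation}
Here $(B_1, \ldots, B_h)$ ranges over the ordered set partitions of $\{1, \ldots, \ell\}$ for which $i_j$ takes a constant value $i(B)$ on each block $B$, and $\zeta_B = \prod_{j \in B} \zeta_j$. In particular, for $\zeta \ne 1$,
\begin{equation}
\label{twopoint}
\E_{x, y} \widehat{A}_i(\zeta) = 0; \qquad \E_{x, y} |\widehat{A}_i(\zeta)|^2 = \sum_{\omega^n = 1} p_i(\omega) \big( 1 - p_i(\omega \zeta) \big).
\end{equation}
\end{prop}

\begin{proof}
Let $S$ be the shift $(Sf)(r) = f(r + 1)$, and let $K = I - x S^{-b} - y S^a$. The vector $(\omega^r)_r$ is an eigenvector of $K$, of $K_1 = -x S^{-b} K^{-1}$, and of $K_2 = -y S^a K^{-1}$, with eigenvalues $P_\omega$, $p_1(\omega)$, and $p_2(\omega)$. In particular $\det K = D$.

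Let $Y_i$ be the diagonal matrix with entries $\exp(\sum_{j : i_j = i} z_j \zeta_j^r)$. Expanding the determinant over permutations and applying Lemma \ref{sign}, we find that
\begin{equation*}
\E_{x, y} \exp \Big( \sum_j z_j \widehat{A}_{i_j}(\zeta_j) \Big) = \frac{\det(I - x Y_1 S^{-b} - y Y_2 S^a)}{D} = \det(I + J),
\end{equation*}
where $J = (Y_1 - I) K_1 + (Y_2 - I) K_2$. Now extract the coefficient of $z_1 \cdots z_\ell$ from $\log \det(I + J) = \sum_h (-1)^{h - 1} \operatorname{tr}(J^h) / h$. Multiplication by $\zeta^r$ sends the eigenvector indexed by $\omega$ to the one indexed by $\omega \zeta$, so computing the traces in the eigenbasis gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The identity $\E_{x, y} 1 = 1$ shows that $[x^a y^b] D = \varsigma(m_0) |\cF_0|$, and Proposition \ref{bijection} then gives the number of cores. By (\ref{hdefinition}) and (\ref{twopoint}),
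\begin{equation*}
\big( |1 - \zeta^a|^2 + |1 - \zeta^b|^2 \big) \, \varsigma(m_0) \sum_{F \in \cF_0} |H(\zeta)|^2 = [x^a y^b] \, D \sum_{\omega} \sum_{i = 1}^2 \big( p_i(\omega) - p_i(\omega) p_i(\omega \zeta) \big).
\end{equation*}
We have $D \sum_\omega (p_1(\omega) + p_2(\omega)) = x \partial_x D + y \partial_y D$, whose coefficient of $x^a y^b$ is $(a + b) [x^a y^b] D$. Dividing by the first factor, setting $\xi = \omega \zeta$, and summing over $\zeta \ne 1$, we obtain
\begin{equation*}
\varsigma(m_0) \sum_{F \in \cF_0} \sum_{\zeta \ne 1} |H(\zeta)|^2 = [x^a y^b] G.
\end{equation*}
The theorem now follows from (\ref{sizeh}).
\end{proof}

\section{Proof of Theorem 1.3}

From now on, $(a, b, c)$ is $\delta$-generic, $n$ is large, and implied constants may depend on $\delta$. We also write $\E$ for the uniform average over $\cF_0$. We will express $\E$ as an average of the functionals $\E_{x, y}$, replace the sum in (\ref{twopoint}) by an integral, and evaluate that integral.

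Let $e(t) = e^{2 \pi i t}$ and $\T = \R^2 / \Z^2$. For $q \in \T$, let $|q|$ be the length of its shortest representative. Put $\Lambda = \cL / n$ and $\Gamma = \Lambda / \Z^2$. We identify the root of unity $\zeta = e(j / n)$ with $q = j m_0 / n \in \Gamma$, so that $\zeta^a = e(q_1)$ and $\zeta^b = e(q_2)$. By (\ref{hdefinition}), for each $q \ne 0$ there is an index $i$ such that
\begin{equation}
\label{factor}
\widehat{A}_i(q) \text{ is } H(q) \text{ times a constant of modulus } 2 |\sin \pi q_i| \asymp |q|.
\end{equation}

If $m \in \cL$ is nonzero, then $a m_2 - b m_1 = ln$ for an integer $l$ with $|l| \le |m|$. This gives the nontrivial relation $(m_2 - l) a - (m_1 + l) b - lc = 0$, so $|m| \gg \sqrt{n}$. It follows that $\im \tau = O(1)$, and that the closed Voronoi cell $V$ of $\Lambda$ at the origin has inradius and diameter $\asymp n^{-1/2}$. Its area is $1 / n$.

Let $\kappa = m_0 / 2n$. An important point is that $2\kappa \in \Gamma$. For $u \in V \setminus \{0\}$, let $\E_u = \E_{x, y}$, where
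\begin{equation*}
x = \frac{s_1}{s_3} e(-\kappa_2 - u_2); \qquad y = \frac{s_2}{s_3} e(\kappa_1 + u_1).
\end{equation*}
(The $s_i$ are the usual weights for lozenges of densities $\theta_i / \pi$; compare \cite{CKP}.) The numbers $P_\omega$ and $p_i(\omega)$ become the values on the coset $\kappa + u + \Gamma$ of the functions
\begin{equation*}
P(k) = 1 - \frac{s_1}{s_3} e(-k_2) - \frac{s_2}{s_3} e(k_1); \qquad p_1(k) = -\frac{s_1 e(-k_2)}{s_3 P(k)}; \qquad p_2(k) = -\frac{s_2 e(k_1)}{s_3 P(k)}.
\end{equation*}
A triangle with sides $s_i$ has angles $\theta_i$, so the zeros of $P$ are exactly $\pm \kappa$. Both lie in $\kappa + \Gamma$, so $\E_u$ is defined. By the residue theorem, $\int_0^1 p_1(k) \, dk_2$ is $1$ for $|k_1| < \kappa_1$ and is $0$ for $\kappa_1 < |k_1| \le 1/2$. Hence $\int_\T p_1 = a / n$, and symmetrically $\int_\T p_2 = b / n$.

For a function $f$ on $\T$, define
\begin{equation*}
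\cR_u f = \sum_{k \in \kappa + u + \Gamma} f(k) - n \int_\T f.
\end{equation*}
This quantity is unchanged when $f$ is translated by an element of $\Gamma$. For $s \in \{0, 1\}$, say that $f$ has {\itshape order $s$} if there is a nonempty set $\Sigma \subset \kappa + \Gamma$ of at most four points such that $f$ is smooth off $\Sigma$ and $|\nabla^j f(k)| \ll \dist(k, \Sigma)^{-s - j}$ for $0 \le j \le 3$.

\begin{lem}
\label{riemann}
If $f$ has order $s$, then $\cR_u f \ll |u|^{-s}$ for all $u \in V \setminus \{0\}$.
\end{lem}

\begin{proof}
Choose a smooth function $\psi$, with $\nabla^j \psi \ll n^{j/2}$ for $j \le 3$, that vanishes within distance $n^{-1/2}$ of $\Sigma$ and equals $1$ beyond distance $2 n^{-1/2}$. Replacing $f$ by $f \psi$ alters $O(1)$ terms of the sum, each by $O(|u|^{-s})$, and alters $n \int f$ by $O(n^{s/2})$. Since $\|\nabla^3 (f \psi)\|_{L^1} \ll n^{(s + 1)/2}$, the $m$-th Fourier coefficient of $f \psi$ is $O(n^{(s + 1)/2} |m|^{-3})$. The characters of $\T$ that are trivial on $\Gamma$ form a rotated copy of $\cL$. Poisson summation therefore gives
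\begin{equation*}
\cR_u (f \psi) \ll n \cdot n^{(s + 1)/2} \sum_{m \in \cL \setminus \{0\}} |m|^{-3} \ll n^{s/2} \ll |u|^{-s}. \qedhere
\end{equation*}
\end{proof}

The differential of $P$ at $\kappa$ is $L(q) = 2 \pi i (s_1 e^{-i \theta_2} q_2 - s_2 e^{i \theta_1} q_1) / s_3$. Since all $\theta_i \ge \pi \delta$, we have $|L(q)| \asymp |q|$, $|2\kappa| \gg 1$, and $|P(k)| \asymp \dist(k, \pm \kappa)$. Fix a smooth real function $\chi$ that equals $1$ near the origin and is supported in $|k| \le 1/10$, and regard $\varphi = \chi / L$ as a function on $\T$. Taylor expansion at $\kappa$ and the symmetry $p_i(-k) = \overline{p_i(k)}$ give
\begin{equation}
\label{poles}
p_i(k) = c_i \varphi(k - \kappa) - \overline{c_i \varphi(k + \kappa)} + \rho_i(k),
\end{equation}
where $c_i = O(1)$ is a constant, the first two terms have order $1$, and $\rho_i$ has order $0$.

Let $h_1, h_2, h_3$ be points on the boundary of $V$ that represent the nonzero classes of $\frac{1}{2} \Lambda / \Lambda$.

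\begin{prop}
\label{mixture}
There is a function $\mu$ on $V$ such that, for every function $g$ on $\cF$,
\begin{equation}
\label{average}
\E g = n \int_V \mu(u) \, \E_u g \, du.
\end{equation}
If $|g| \le f$ on $\cF$, then for all $u \in V \setminus \{0\}$,
\begin{equation}
\label{domination}
|\mu(u) \, \E_u g| \ll \max_j |\E_{h_j} f|, \qquad \text{and hence} \qquad |\E g| \ll \max_j |\E_{h_j} f|.
\end{equation}
In particular, $\mu = O(1)$ and $n \int_V \mu = 1$.
\end{prop}

\begin{proof}
Write $\langle u, m \rangle = u_1 m_2 - u_2 m_1$; this is a perfect pairing $\Lambda \times \cL \to \Z$. Checking the classes modulo $2\cL$ shows that $\varsigma(m) \varsigma(m_0) (-1)^{\langle m_0, m \rangle / n} = \varsigma(m - m_0)$. So dividing the weight of a family $F$ with $m(F) = m$ by $\varsigma(m_0) x^a y^b$ leaves
\begin{equation*}
\operatorname{wt}_u(F) = \operatorname{wt}(F) \, \varsigma(m - m_0) \, e(\langle u, m - m_0 \rangle), \qquad \text{where } \operatorname{wt}(F) = |x|^{m_1 - a} |y|^{m_2 - b} > 0.
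\end{equation*}
Let $Z(u) = \sum_F \operatorname{wt}_u(F) = \varsigma(m_0) D / x^a y^b$ and $\mu = Z / |\cF_0|$. The average of $\operatorname{wt}_u(F)$ over $u \in V$ is $1$ if $F \in \cF_0$ and is $0$ otherwise. This proves (\ref{average}).

Next, we claim that $\mu(h_j) = O(1)$. Differentiating the product that defines $D$ gives
\begin{equation*}
\nabla Z / Z = 2 \pi i \, (\cR_u p_2, -\cR_u p_1).
\end{equation*}
Because $2\kappa \in \Gamma$, the functional $\cR_u$ takes the same value on $\varphi(k - \kappa)$ and $\varphi(k + \kappa)$. By (\ref{poles}) and Lemma \ref{riemann}, $\cR_u p_i$ is therefore $O(|u|^{-1})$ and has real part $O(1)$. Thus $\nabla \log |Z| \ll |u|^{-1}$ and $\nabla \arg Z \ll 1$. By the second bound, $\arg Z$ varies by $O(n^{-1/2})$ on $V \setminus \{0\}$. By the first, $|Z(u)| \asymp |Z(h_j)|$ whenever $|u|$ is at least half the inradius of $V$. Hence $|\cF_0| = n \int_V Z \gg n \int_V |Z| \gg |Z(h_j)|$, as claimed.

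Finally, for $m \in \cL$, the sum $\sum_j e(\langle h_j, m \rangle)$ is $3$ if $m \in 2\cL$ and is $-1$ otherwise. Its sign is $\varsigma(m)$, so $\sum_j \operatorname{wt}_{h_j}(F) \ge \operatorname{wt}(F)$ for every $F$. Therefore
\begin{equation*}
|\mu(u) \, \E_u g| \le \frac{1}{|\cF_0|} \sum_{F \in \cF} \operatorname{wt}(F) f(F) \le \sum_j \mu(h_j) \, \E_{h_j} f,
\end{equation*}
which proves (\ref{domination}).
\end{proof}

For $q \in \T \setminus \{0, \pm 2\kappa\}$, let $\sigma_i(q) = \int_\T p_i(k) (1 - p_i(k + q)) \, dk$ and $d(q) = \dist(q, \pm 2\kappa)$.

\begin{prop}
\label{replace}
For $q \in \Gamma \setminus \{0, \pm 2\kappa\}$ and $u \in V \setminus \{0\}$,
\begin{equation*}
\E_u |\widehat{A}_i(q)|^2 = n \sigma_i(q) + O \big( |u|^{-1} d(q)^{-1} \big).
\end{equation*}
\end{prop}

\begin{proof}
By (\ref{twopoint}), we must bound $\cR_u$ on $p_i(k) - p_i(k) p_i(k + q)$. Expand this function using (\ref{poles}). The term $p_i(k)$ has order $1$, as does each product that involves $\rho_i$. A product of a translate of $\varphi$ with a translate of $\overline{\varphi}$ has its two singularities at least $d(q)$ apart, so it is $d(q)^{-1}$ times a function of order $1$. Lemma \ref{riemann} handles all of these terms.

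Up to bounded constants, conjugation, and translation by $2\kappa$, the two remaining terms are $\varphi(z) \varphi(z + q)$, where $z = k - \kappa$. This vanishes if $|q| > 1/5$. Otherwise, taking the shortest representative of $q$, the linearity of $L$ gives
\begin{equation*}
\varphi(z) \varphi(z + q) = \frac{\varphi(z) \chi(z + q) - \chi(z) \varphi(z + q)}{L(q)}.
\end{equation*}
Translating the second term by $-q \in \Gamma$ does not affect $\cR_u$. It produces $\varphi(z) (\chi(z + q) - \chi(z - q)) / L(q)$, which has order $1$ uniformly in $q$. So Lemma \ref{riemann} applies again.
\end{proof}

To evaluate $\sigma_i$, put $(t_1, t_2, t_3) = (\pi q_1, \pi q_2, -\pi q_1 - \pi q_2)$, and define
\begin{equation*}
C(q) = \sum_{i = 1}^3 \cot \theta_i \sin^2 t_i; \qquad \Pi(q) = -2 \sin t_1 \sin t_2 \sin t_3 = \frac{1}{2} \sum_{i = 1}^3 \sin 2 t_i.
\end{equation*}
Expanding the square and using $P(\kappa) = 0$, we get
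\begin{equation}
\label{modulus}
s_3^2 |P(\kappa \pm q)|^2 = 2 s_1 s_2 s_3 \sum_{i = 1}^3 \frac{\cos \theta_i - \cos(\theta_i \pm 2 t_i)}{s_i} = 4 s_1 s_2 s_3 (C \pm \Pi).
\end{equation}
Thus $C > |\Pi|$ on $\T \setminus \{0, \pm 2\kappa\}$, and on this set we may define the smooth function
\begin{equation*}
W = \frac{1}{8\pi} \int_{-1}^1 \frac{dt}{C + t \Pi} = \frac{1}{8 \pi \Pi} \log \frac{C + \Pi}{C - \Pi}.
\end{equation*}

\begin{prop}
\label{closed}
We have $\sigma_i(q) = 4 \sin^2(\pi q_i) W(q)$. Moreover, for almost every $q_1 \in [-1/2, 1/2]$,
\begin{equation}
\label{marginal}
\int_0^1 W(q) \, dq_2 = \frac{\min(|q_1|, \, a / n, \, 1 - a / n)}{4 \sin^2 \pi q_1}.
\end{equation}
\end{prop}

\begin{proof}
By the symmetry that exchanges $a$ with $b$ and $(k_1, k_2)$ with $(-k_2, -k_1)$, it suffices to treat $i = 1$. Let $X = s_1 e(-k_2) / s_3$, $Y = s_2 e(k_1) / s_3$, $\alpha = e(-q_2)$, and $\beta = e(q_1)$. Then
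\begin{equation*}
p_1(k) \big( 1 - p_1(k + q) \big) = \frac{-X (1 - \beta Y)}{(1 - X - Y)(1 - \alpha X - \beta Y)}.
\end{equation*}
Put $\Delta = 1 - \alpha + (\alpha - \beta) Y$. By continuity in $q$, we may assume that $\Pi \ne 0$ and that $\Delta \ne 0$ for all $k_1$. Let $I_1$ and $I_2$ be the indicator functions of the arcs $|k_1| < \kappa_1$ and $|k_1 + q_1| < \kappa_1$ of $\R / \Z$. They record whether the poles $X = 1 - Y$ and $X = (1 - \beta Y) / \alpha$ lie inside the circle $|X| = s_1 / s_3$. Integrating over $k_2$ by residues gives
\begin{equation*}
\sigma_1(q) = \int_0^1 (I_1 - I_2) \frac{1 - \beta Y}{\Delta} \, dk_1 = \int_0^1 (I_1 - I_2) \left( \frac{1}{1 - \alpha} + \frac{\alpha (\beta - 1) Y}{(1 - \alpha) \Delta} \right) dk_1.
\end{equation*}
The constant term contributes $0$. Since $d\Delta = 2 \pi i (\alpha - \beta) Y \, dk_1$, we obtain
\begin{equation*}
\sigma_1(q) = \frac{\alpha (\beta - 1)}{2 \pi i (1 - \alpha)(\alpha - \beta)} \int (I_1 - I_2) \frac{d\Delta}{\Delta} = \frac{\sin^2 t_1}{2 \pi \Pi} \int (I_1 - I_2) \frac{d\Delta}{\Delta}.
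\end{equation*}
The substitution $k \mapsto -k - q$ in $\int p_1(k) p_1(k + q) \, dk$ shows that $\sigma_1(q)$ is real, so we may replace $d\Delta / \Delta$ by $d \log |\Delta|$. At $k_1 = \pm \kappa_1$ we have $|\Delta| = |P(\kappa \pm q)|$, and at $k_1 + q_1 = \pm \kappa_1$ we have $|\Delta| = |P(\kappa \mp q)|$. By (\ref{modulus}), the last integral is therefore $\log((C + \Pi) / (C - \Pi))$. This proves the first claim.

For the second, integrate the definition of $\sigma_1$ over $q_2$ and $k_2$. This gives $\int \sigma_1 \, dq_2 = \int I_1 (1 - I_2) \, dk_1$, which is the numerator in (\ref{marginal}).
\end{proof}

Combining (\ref{factor}) with the last two propositions gives, for $q \in \Gamma \setminus \{0, \pm 2\kappa\}$,
\begin{equation}
\label{hvariance}
\E_u |H(q)|^2 = n W(q) + O \big( |u|^{-1} |q|^{-2} d(q)^{-1} \big).
\end{equation}
The sum of these errors over all such $q$ is $O(|u|^{-1} n \log n)$. When $|u| \gg n^{-1/2}$, equation (\ref{twopoint}) and the Cauchy--Schwarz inequality also give the crude bound
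\begin{equation}
\label{crude}
\E_u |H(q)|^2 \ll |q|^{-2} \, n \log n \qquad \text{for all } q \in \Gamma \setminus \{0\}.
\end{equation}
It remains to sum $W$.

\begin{prop}
\label{wsum}
We have
\begin{equation*}
\sum_{q \in \Gamma \setminus \{0, \pm 2\kappa\}} W(q) = \frac{n}{4 \pi^2} \left( \log \frac{n s_1 s_2 s_3}{\pi^2 |\eta(\tau)|^4 \im \tau} + 2 \gamma + 2 \right) + O(\sqrt{n}).
\end{equation*}
\end{prop}

\begin{proof}
Fix $r_0 = r_0(\delta) > 0$ so small that the ellipse $Q \le 2 r_0$ embeds in $\T$ and avoids $\pm 2\kappa$. Let $W_0 = 1 / (4 \pi^3 Q)$ on the ellipse $Q \le r_0$ and $W_0 = 0$ elsewhere, and let $W_1 = W - W_0$.

We first sum $W_0$. Write $\|v\|^2$ for the form (\ref{tau}). Kronecker's first limit formula (see \cite[Chapter 1]{Sie}) states that, as $s \to 1^+$,
\begin{equation*}
\sum_{v \in \Z^2 \setminus \{0\}} \|v\|^{-2s} = \frac{\pi}{s - 1} + K(\tau) + o(1), \qquad K(\tau) = \pi \big( 2\gamma - \log(4 |\eta(\tau)|^4 \im \tau) \big).
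\end{equation*}
There are $\pi R + O(\sqrt{R})$ vectors with $\|v\|^2 \le R$. By partial summation, $\sum_{0 < \|v\|^2 \le R} \|v\|^{-2} = \pi \log R + K(\tau) + O(R^{-1/2})$. If $q = (v_1 \mathbf{e}_1 + v_2 \mathbf{e}_2) / n$, then $n Q(q) = \|v\|^2$, and so
\begin{equation}
\label{wzero}
\sum_q W_0(q) = \frac{n}{4 \pi^3} \big( \pi \log(n r_0) + K(\tau) \big) + O(\sqrt{n}).
\end{equation}

Now consider $W_1$. At the origin, the smooth functions $C - \pi^2 Q$ and $\Pi$ vanish to orders $4$ and $3$. Since $W = (4 \pi C)^{-1} \sum_{j \ge 0} (\Pi / C)^{2j} / (2j + 1)$, we have $W_1 \ll 1$ and $\nabla W_1 \ll |q|^{-1}$ near the origin. Near $\pm 2\kappa$, equation (\ref{modulus}) gives $W_1 \ll \log(1 / d(q))$ and $\nabla W_1 \ll d(q)^{-1}$. Elsewhere $W_1$ and its gradient are bounded, apart from a jump along the curve $Q = r_0$, which meets $O(\sqrt{n})$ of the cells $q + V$. Comparing each term with the average of $W_1$ over its cell gives
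\begin{equation}
\label{wone}
\sum_q W_1(q) = n \int_\T W_1 + O(\sqrt{n}).
\end{equation}

To find this integral, remove the strip $|q_1| \le \varepsilon$ and let $\varepsilon \to 0$. An antiderivative of $t / \sin^2 t$ is $\log \sin t - t \cot t$, so (\ref{marginal}) yields
\begin{equation*}
\int_{|q_1| > \varepsilon} W = \frac{1}{2 \pi^2} \left( 1 + \log \frac{s_1}{\pi \varepsilon} \right) + o(1).
\end{equation*}
After an area-preserving linear change of variables, we may use polar coordinates with $Q = r^2$ and $q_1 = l r \cos \psi$, where $l^2 = \cot \theta_2 + \cot \theta_3 = s_1 / (s_2 s_3)$. Then
\begin{equation*}
\int_{|q_1| > \varepsilon} W_0 = \frac{1}{4 \pi^3} \int_0^{2\pi} \log^+ \frac{l \sqrt{r_0} \, |\cos \psi|}{\varepsilon} \, d\psi = \frac{1}{2 \pi^2} \log \frac{l \sqrt{r_0}}{2 \varepsilon} + o(1).
\end{equation*}
Subtracting, we find that $4 \pi^2 \int_\T W_1 = 2 + \log \big( 4 s_1 s_2 s_3 / (\pi^2 r_0) \big)$. The proposition follows on adding (\ref{wzero}) and (\ref{wone}).
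\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
By (\ref{domination}) and (\ref{crude}), $\E |H(\pm 2\kappa)|^2 \ll n \log n$. For the other $q$, insert (\ref{hvariance}) into (\ref{average}). Since $\mu$ is bounded with average $1$, and $n \int_V |u|^{-1} du \ll \sqrt{n}$, we obtain
\begin{equation*}
\sum_{q \in \Gamma \setminus \{0\}} \E |H(q)|^2 = n \sum_{q \in \Gamma \setminus \{0, \pm 2\kappa\}} W(q) + O(n^{3/2} \log n).
\end{equation*}
Now apply Proposition \ref{wsum} and (\ref{sizeh}).
\end{proof}

\section{Proof of Theorem 1.4}

We will show that the $H(q)$ with $q$ nearest the origin are asymptotically Gaussian, and that the other terms of (\ref{sizeh}) contribute little to the variance. For $v \in \Z^2$, let $q(v) = (v_1 \mathbf{e}_1 + v_2 \mathbf{e}_2) / n \in \Lambda$; this vector has length $\asymp |v| / \sqrt{n}$.

On the coset $\kappa + u + \Gamma$, define $U(k) = n^{-1/2} / \dist(k, \pm \kappa)$. If $|u| \ge \varepsilon n^{-1/2}$, then
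\begin{equation}
\label{ubounds}
1 + |p_i(k)| \ll \sqrt{n} \, U(k); \qquad \sum_k U(k)^2 \ll_\varepsilon \log n; \qquad \sum_k U(k)^3 \ll_\varepsilon 1.
\end{equation}

\begin{prop}
\label{gaussian}
As $n \to \infty$ and $\tau \to \tau_0$, each joint moment under $\E$ of the variables $H(q(v)) / n$, for $v \ne 0$, converges to the corresponding moment of a family $(N_v)$. Here $N_{-v} = \overline{N_v}$, and the $N_v$ are otherwise independent, rotation-invariant complex Gaussians, with $|N_v|^2$ having mean $\im \tau_0 / (4 \pi^3 |v_1 + v_2 \tau_0|^2)$.
\end{prop}

\begin{proof}
Let $g$ be a fixed monomial in these variables, and fix $\varepsilon > 0$. We first prove convergence of $\E_u g$, uniformly for $|u| \ge \varepsilon n^{-1/2}$; in this part constants may depend on $g$ and $\varepsilon$. By Proposition \ref{cumulants}, for large $n$ a joint cumulant vanishes unless its indices $v$ sum to zero. By (\ref{hvariance}),
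\begin{equation*}
n^{-2} \, \E_u |H(q(v))|^2 = \frac{1}{4 \pi^3 n Q(q(v))} + o(1),
\end{equation*}
which has the required limit by (\ref{tau}). In view of (\ref{factor}), it remains to show that (\ref{loops}) is $o(n^{\ell / 2})$ when $\ell \ge 3$ and the frequencies are $q(v^{(1)}), \ldots, q(v^{(\ell)})$, for fixed nonzero $v^{(j)}$ with sum zero.

By H\"older's inequality and (\ref{ubounds}), the terms with $h < \ell$ are $O(n^{(\ell - 1)/2} \log n)$. In the terms with $h = \ell$, the points $k$ with $\dist(k, \pm \kappa) > n^{-1/4}$ contribute $O(n^{(\ell + 2)/4})$. For the remaining points near $\kappa$, replace each function $p_i(k)$ by $c_i / L(k - \kappa)$. By (\ref{poles}), this changes each factor by $O(1)$, and so changes the sum by $O(n^{(\ell - 1)/2} \log n)$. Extending the sum to all $k - \kappa \in u + \Lambda$ changes it by $O(n^{(\ell + 2)/4})$. All of these errors are $o(n^{\ell / 2})$. What is left is a constant multiple of
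\begin{equation}
\label{closedloop}
\sum_{\pi \in S_\ell} \ \sum_{z \in L(u + \Lambda)} \ \prod_{t = 0}^{\ell - 1} \frac{1}{z + w_{\pi(1)} + \cdots + w_{\pi(t)}}, \qquad \text{where } w_j = L(q(v^{(j)})).
\end{equation}

We claim that (\ref{closedloop}) is zero; this is the cancellation of closed fermion loops familiar in physics. The inner sum converges absolutely and depends only on the cyclic order of the $w_j$. Group the cyclic orders according to the order they induce on $w_1, \ldots, w_{\ell - 1}$. After relabeling, a group is obtained by inserting $w = w_\ell$ just before $w_{t + 1}$ in the list $w_1, \ldots, w_{\ell - 1}$, for $0 \le t \le \ell - 2$. Put $y_j = w_1 + \cdots + w_j$ and
\begin{equation*}
\Phi_t(z) = \prod_{j = 0}^{t - 1} \frac{1}{z + y_j} \prod_{j = t}^{\ell - 2} \frac{1}{z + y_j + w}.
\end{equation*}
The product belonging to the $t$-th insertion is $(\Phi_{t + 1}(z) - \Phi_t(z)) / w$. Summing over $t$ gives $(\Phi_{\ell - 1}(z) - \Phi_{\ell - 1}(z + w)) / w$. Since $w \in L(\Lambda)$ and $\Phi_{\ell - 1}(z) = O(|z|^{-2})$ as $z \to \infty$, the sum over $z$ telescopes to zero. The points near $-\kappa$ are treated in the same way, with $\overline{L}$ in place of $L$.

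Finally, $|g| \le 1 + |g|^2$, and $|g|^2$ is itself a monomial in our variables. By (\ref{domination}) and the convergence just proved at $u = h_j$, the quantity $\mu(u) \E_u g$ is bounded on $V \setminus \{0\}$ by a constant depending only on $g$ and $\delta$. So the disc $|u| < \varepsilon n^{-1/2}$ contributes $O_g(\varepsilon^2)$ to (\ref{average}). Letting $n \to \infty$ and then $\varepsilon \to 0$ completes the proof.
\end{proof}

For $R \ge 1$, let $\Omega$ be the set of points of $\Gamma$ that are not of the form $q(v)$ with $|v| \le R$, and let $T_R = \sum_{q \in \Omega} |H(q)|^2$.

\begin{prop}
\label{tail}
We have $\Var T_R \ll n^4 R^{-1/3} + n^3 \log^2 n$.
\end{prop}

\begin{proof}
Let $t = n \sum_{q \in \Omega \setminus \{\pm 2\kappa\}} W(q)$, which is real. Then $\Var T_R \le \E (T_R - t)^2$. By (\ref{domination}), it suffices to bound $\E_u (T_R - t)^2$ for $u \in \{h_1, h_2, h_3\}$. Let $c_4(q, q')$ be the joint cumulant of $H(q)$, $H(-q)$, $H(q')$, and $H(-q')$ under $\E_u$. The $H(q)$ have mean zero, and $\E_u H(q) H(q') = 0$ unless $q + q' = 0$. Hence
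\begin{equation}
\label{decomposition}
\E_u (T_R - t)^2 = (\E_u T_R - t)^2 + 2 \sum_{q \in \Omega} \big( \E_u |H(q)|^2 \big)^2 + \sum_{q, q' \in \Omega} c_4(q, q').
\end{equation}
Define the even function $\nu$ on $\Gamma$ by $\nu(q) = 1 / (n |q|^2)$ for $q \in \Omega$ and $\nu(q) = 0$ otherwise. With respect to counting measure, $\|\nu\|_2 \le \|\nu\|_{12/11} \ll R^{-1/6}$. By (\ref{hvariance}) and (\ref{crude}), we have $\E_u T_R - t \ll n^{3/2} \log n$ and $\E_u |H(q)|^2 \ll n^2 \nu(q) + n \log n$ for $q \in \Omega$. So the first two terms of (\ref{decomposition}) obey the stated bound.

For the third term, use (\ref{factor}), (\ref{loops}), and (\ref{ubounds}). Since $\sqrt{n} \, U \gg 1$, each product in (\ref{loops}) with fewer than four factors is bounded by one with four. Thus
\begin{equation*}
c_4(q, q') \ll n^4 \nu(q) \nu(q') \sum U(k^{(1)}) U(k^{(2)}) U(k^{(3)}) U(k^{(4)}),
\end{equation*}
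where the sum is over closed walks in $\kappa + u + \Gamma$ whose steps are $q, -q, q', -q'$ in some order.

If two opposite steps are cyclically adjacent, then the summand has the form $U(k)^2 U(k \pm q) U(k \pm q')$. Otherwise the walk is a parallelogram. The summand is then the geometric mean of four expressions of that form, one for each vertex, and so is at most their average. Summing over $q$ and $q'$, and applying the Cauchy--Schwarz inequality and Young's convolution inequality, we obtain
\begin{equation*}
n^{-4} \sum_{q, q' \in \Omega} |c_4(q, q')| \ll \sum_k U(k)^2 (U * \nu)(k)^2 \le \|U\|_4^2 \, \|U\|_3^2 \, \|\nu\|_{12/11}^2 \ll R^{-1/3}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Fix $R$. For large $n$, the points $q(v)$ with $|v| \le R$ are distinct in $\Gamma$, and (\ref{sizeh}) gives
\begin{equation*}
\frac{|\lambda| - \E|\lambda|}{n^2} = \frac{1}{2 n^2} \sum_{0 < |v| \le R} \big( |H(q(v))|^2 - \E |H(q(v))|^2 \big) + \frac{T_R - \E T_R}{2 n^2}.
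\end{equation*}
Each $|N_v|^2$ is exponentially distributed. By Proposition \ref{gaussian}, the first term therefore converges, in distribution and in second moment, to the part of the series in Theorem \ref{law} with $|v| \le R$. That series converges in $L^2$, since $\sum_{v \ne 0} |v|^{-4} < \infty$. By Proposition \ref{tail}, the second term has $L^2$ norm $O(R^{-1/6}) + o(1)$. Letting $R \to \infty$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
Fix a small $\delta > 0$. There are $O(\delta N^3)$ triples in $[1, N]^3$ with $\min(a, b, c) < \delta n$, where the constants in this paragraph are absolute. For each $h < \delta \sqrt{3N}$, there are $O(h^2)$ primitive vectors $(i, j, k)$ whose largest entry in absolute value is $h$; say $|k| = h$. The relation $ia + jb + kc = 0$ then determines $c$ and confines $(a, b)$ to a lattice of index $h$ that contains $h \Z^2$, so it has $O(N^2 / h)$ solutions. Summing over $h$, we see that $O(\delta N^3)$ triples fail to be $\delta$-generic.

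For $\delta$-generic triples, $\tau$ lies in a compact set. Theorem \ref{mean} gives $\E|\lambda| = n^2 \log n / 8 \pi^2 + O_\delta(n^2)$, and Theorem \ref{law}, applied along subsequences, gives $\Var |\lambda| = O_\delta(n^4)$. By Chebyshev's inequality, the conclusion holds for all $\delta$-generic triples with $n$ sufficiently large. Since $\delta$ is arbitrary, the corollary follows.
\end{proof}

\end{document}
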